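\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\dm}{\mathsf{dm}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\El}{\operatorname{\mathsf{El}}}
\newcommand{\Code}{\operatorname{\mathsf{Code}}}
\newcommand{\ev}{\operatorname{\mathsf{ev}}}
\newcommand{\head}{\operatorname{\mathsf{head}}}
\newcommand{\tail}{\operatorname{\mathsf{tail}}}
\newcommand{\Lim}{\operatorname{\mathsf{lim}}}
\newcommand{\dd}{^{\mathsf{d}}}
\newcommand{\DD}{^{\mathsf{D}}}
\newcommand{\tri}{{\triangle}}
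\newcommand{\dia}{{\lozenge}}
\newcommand{\bx}{{\square}}
\newcommand{\ov}{\overline}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\fin}{\hfill$\triangleleft$}
\renewcommand{\qedsymbol}{$\triangleleft$}

\title{Displayed Type Theory by Subsets and Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolomatskaia and Shulman proved that every model of dependent type theory with
countable inverse limits is the discrete mode of a model of their
\emph{Displayed Type Theory}, that this model has all displayed coinductive
types, and that one of these classifies Reedy fibrant semi-simplicial types.
We give a direct proof, with the same hypotheses and the same strict equations.

Naming each face of a simplex by its set of vertices gives one closed formula
for each type former, from which the rules for display can be read off. A
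displayed coinductive type is then a type of dependent sequences whose tail is
the shift, and the correctness of semi-simplicial types comes down to a renaming
of bound variables.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Semi-simplicial types.}
In indexed form, a semi-simplicial type is an infinite sequence of families,
beginning
\begin{align*}
A^1 &: \UU\\
A^2 &: (x_0:A^1)\,(x_1:A^1)\to\UU\\
A^3 &: (x_0:A^1)\,(x_1:A^1)\,(x_{01}:A^2\,x_0\,x_1)\,
       (x_2:A^1)\,(x_{02}:A^2\,x_0\,x_2)\,(x_{12}:A^2\,x_1\,x_2)\to\UU .
\end{align*}
Here $\UU$ is a universe and the superscript counts vertices. Any one line is
easy to write. The well-known difficulty is to obtain, in homotopy type theory,
a single type of all such sequences. It can be done with a second, strict
equality~\cite{ACKS}, or for types with unique identity proofs~\cite{Her,Alt};
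a recent preprint proposes a solution from one extra axiom~\cite{Cay}.

\paragraph{Displayed Type Theory.}
Kolomatskaia and Shulman~\cite{KS} take another route. Their theory dTT has a
discrete and a simplicial mode. At the latter, subject to a modal restriction,
each type $A$ has a \emph{display} $A\dd$, a family over $A$ that computes like
a unary parametricity translation. They define a coinductive type $\SST$ by the
destructors
\[
\mathsf Z:\SST\to\UU,\qquad
\mathsf S:(X:\SST)\to\mathsf Z\,X\to\SST\dd(X).
\]
Their main theorem justifies the definition. Any model $\CC$ of type theory
with $\omega$-limits extends to a model of dTT in augmented semi-simplicial
diagrams. This model has all \emph{displayed coinductive types}, of which $\SST$
is one, and the discrete part of $\SST$ classifies the Reedy fibrant
semi-simplicial types of $\CC$. The precise statement is
Theorem~\ref{thm:main} below.

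Their proof, the only one we know of, has three long stages.\footnote{Section
numbers and comparisons refer to the arXiv version of~\cite{KS}.} First, the
model is assembled from a tower of truncated models, in which boundaries,
display and face maps are defined, and their laws proved, by a simultaneous
induction. Variables, type formers and modal variables each need a further
induction, and the so-called flat contexts are added by case distinctions
(\S\S4.2--4.3 and Appendix~A there). Second, displayed coinductive types come
from a terminal coalgebra theorem for copointed endofunctors, followed by a
theorem on generalised coalgebras that supplies the full corecursor
(\S\S4.5.1--4.5.4). Third, $\SST$ is identified through a theory of classifying
contexts for ordered direct categories, involving discrete fibrations and a
coning construction (\S4.5.5).

\paragraph{Subsets and shifts.}
We replace the three stages by three observations.
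\begin{enumerate}
\item A simplex with $n$ vertices is a list of variables indexed by the subsets
of $\{0,\dots,n-1\}$, and a face is a sublist. The functoriality of faces is
thus a fact about names, available before anything has been typed, and the model
can be written down without mentioning display or truncation. If subsets are
ordered as binary numbers, display cuts a list in two according to the
\emph{most} significant digit.
\item An element of a displayed coinductive type is a sequence
$(x^1,x^2,\dots)$, with head $x^1$ and with tail $(x^2\,b,\,x^3\,b,\dots)$ at
$b$. Read component by component, the computation rules of the corecursor are a
recursive definition of it. No endofunctor is needed.
\item For $\SST$, the step from the type of $x^n$ to the type of $x^{n+1}$
doubles the bound variables. Appending a \emph{least} significant digit to their
names turns the type of $A^n$ above into the type of $A^{n+1}$.
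\end{enumerate}
Modal variables and flat contexts turn out to be instances of the first
construction, so their laws need no separate verification.

\paragraph{Diagram models and iterated parametricity.}
The theory, the theorem and the objects we construct are all due
to~\cite{KS}; what we offer is the proof. In particular, the sequence of types
in the second observation appears there as the result of unwinding the terminal
coalgebra, and the renaming in the third is carried out there for triangles as
motivation. We also take from~\cite{KS} the construction of $\bx$ as a limit,
the picture of flat contexts as diagrams that are empty above the augmentation,
and the binary order, which they attribute to Campion.

Models in Reedy fibrant inverse diagrams go back to Shulman~\cite{Shu} and to
Kapulkin and Lumsdaine~\cite{KL}, and our $\Pi$-types and universes are explicit
forms of the usual ones in such models. Variables indexed by bit strings, and
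tuples indexed by subsets, were used for internal parametricity by Bernardy and
Moulin~\cite{BM} and by Bernardy, Coquand and Moulin~\cite{BCM}.
Moeneclaey~\cite{Moe} obtains models of iterated parametricity from an adjoint
functor theorem, and Herbelin and Ramachandra~\cite{HR1,HR2} analyse the indexed
recursion for sets inside type theory. These works do not treat the modalities
or the coinductive types of dTT. Our argument uses no result from any of these
papers, and takes only definitions from~\cite{KS}.

\paragraph{Outline of the paper.}
Sections~\ref{sec:syntax} and~\ref{sec:coind} recall the rules to be modelled.
Section~\ref{sec:semantics} states and proves the theorem. We work in ordinary
set theory, and every equation is strict.

\section{Syntax}\label{sec:syntax}

Since dTT is a generalised algebraic theory, we can present its rules directly
as the structure that a model must carry.

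\subsection{Dependent type theory}

A \textbf{model of type theory} is a category with families~\cite{Dyb}, with
types sorted by levels $\ell\in\mathbb N$, that has $\Pi$-types and universes.
The type $(x:A)\to B$ satisfies $\beta$ and $\eta$ and has the larger of the
levels of $A$ and $B$. The universe $\UU_\ell$ has level $\ell+1$, and comes
with mutually inverse maps $\El$ and $\Code$ between its terms and the types of
level $\ell$. Here and below, all structure must be stable under substitution.
We use named variables, writing $A(\sigma\delta)$ or $A[\sigma]$ for a
substituted type, and usually omit levels.

A \textbf{telescope} is a finite list of types, each depending on the previous
ones. Its \emph{elements} are lists of terms, and it has level $\ell$ if its
entries have level at most $\ell$. We write $\Gamma.\Phi$ for the extension of a
context by a telescope. A \emph{map} of telescopes over $\Gamma$ is a map
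$\Gamma.\Phi\to\Gamma.\Theta$ over $\Gamma$. Products, abstraction and
application over a telescope are defined by iteration, and the
\emph{$\Pi$-telescope} $(\phi:\Phi)\to\Theta$ is formed one entry of $\Theta$ at
a time. A meta-abstraction over $\Phi$, in the sense of~\cite{KS}, is
interpreted as a type, term or telescope over $\Gamma.\Phi$, so it needs no
structure of its own.

A model has \textbf{$\omega$-limits} if each infinite telescope
$X=(x^k:X^k(x^1,\dots,x^{k-1}))_{k\ge1}$ of level $\ell$ has an associated type
$\Lim X=\Lim_k(x^k:X^k)$ of level $\ell$, together with a bijection between
terms $u:\Lim X$ and sequences of terms $u^k:X^k(u^1,\dots,u^{k-1})$. We call
the $u^k$ the \emph{components} of $u$ and write $u=\Lim_k u^k$. \fin

\subsection{The modal type theory}

The mode theory $\mathcal M$ is the 2-category with objects $\dm$ and $\sm$
whose morphisms are generated by $\tri:\dm\to\sm$ and $\dia,\bx:\sm\to\dm$,
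subject to $\dia\tri=\bx\tri=1_\dm$. Its hom-categories are posets, with
$\bx\le\dia$ and $\tri\bx\le1_\sm\le\tri\dia$. The modal rules, which are based
on those of~\cite{GKNB}, ask for the following~\cite[\S\S2.2, 4.4.1]{KS}.
\begin{itemize}
\item[(M1)] Models of type theory $\CC_\dm$ and $\CC_\sm$, with \emph{lock}
functors $L_\mu:\CC_q\to\CC_p$ for $\mu:p\to q$ and \emph{keys}
$L_\nu\Rightarrow L_\mu$ for $\mu\le\nu$, forming a strict 2-functor
$\mathcal M^{\mathrm{coop}}\to\mathrm{Cat}$. The lock $L_\bx$ preserves the
empty context $()$.
\item[(M2)] $L_\dia$ is fully faithful, $L_\dia()$ is subterminal, and the
contexts that map to $L_\dia()$, called \emph{flat}, form the essential image of
$L_\dia$.
\item[(M3)] For $\mu\in\{\dia,\bx\}$ and a type $A$ over $L_\mu\Gamma$, a type
$\mu A$ over $\Gamma$ of the same level, and a bijection between the terms of
$\mu A$ and those of $A$.
\item[(M4)] For any $\mu$ and any type $A$ over $L_\mu\Gamma$, a context
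$(\Gamma,x:^\mu A)$, maps into which from $\Delta$ correspond naturally to pairs
of a map $\sigma:\Delta\to\Gamma$ and a term of $A[L_\mu\sigma]$. For $B$ over
this context, a $\Pi$-type $(x:^\mu A)\to B$. When $\mu$ is an identity these
are the ordinary notions.
\end{itemize}
As in the theorem of~\cite{KS}, variables and $\Pi$-types may be annotated by
$\tri$, but a type former $\tri$ is not required (see Remark~\ref{rem:tri}).
From now on the entries of a finite telescope may carry modal annotations,
except in the codomain of a $\Pi$-telescope. \fin

\subsection{D\'ecalage and display}

Put $K=L_{\tri\bx}$, and let $\kappa:\Gamma\to K\Gamma$ be the key. Below,
$\Upsilon$ is a telescope over $K\Gamma$, and $A$ and $t:A$ are a type and a
term over $K\Gamma.\Upsilon$. When used over $\Gamma$ they are tacitly
substituted along $\kappa$. The rules ask for the following, stably in
$\Gamma$~\cite[\S2.4]{KS}.
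\begin{itemize}
\item[(D1)] A functor $\Upsilon\mapsto\Upsilon\DD$, \emph{d\'ecalage}, from
telescopes over $K\Gamma$ to telescopes over $\Gamma$, with $()\DD=()$, and a
natural map $\ev:\Upsilon\DD\to\Upsilon$.
\item[(D2)] A type $A\dd$ of the same level as $A$, and a term $t\dd$,
\[
\upsilon^+:\Upsilon\DD,\ x:A(\ev\upsilon^+)\vdash A\dd(\upsilon^+,x),\qquad
\upsilon^+:\Upsilon\DD\vdash
t\dd(\upsilon^+):A\dd(\upsilon^+,t(\ev\upsilon^+)),
\]
with $A[\sigma]\dd=A\dd[\sigma\DD]$ and $t[\sigma]\dd=t\dd[\sigma\DD]$ for every
map $\sigma$ of telescopes.
\end{itemize}
In the remaining rules we suppress $\upsilon^+$ and substitution along $\ev$.
\begin{itemize}
\item[(D3)] $(\Upsilon,\,x:A)\DD=(\Upsilon\DD,\,x:A,\,x':A\dd(x))$, the map
$\ev$ keeps $x$ and forgets $x'$, and $(\sigma,s)\DD=(\sigma\DD,s,s\dd)$. In
particular the display of the variable $x$ is $x'$.
\item[(D4)] Display computes on $\Pi$-types and universes:
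\begin{gather*}
((x:A)\to B)\dd(f)=(x:A)\,(x':A\dd(x))\to B\dd(x,x',f\,x),\\
(\lambda x.\,t)\dd=\lambda x\,x'.\,t\dd,\qquad (f\,s)\dd=f\dd\,s\,s\dd,\\
\UU\dd(X)=\El X\to\UU,\qquad
(\Code A)\dd=\lambda x.\Code A\dd(x),\qquad
(\El c)\dd(x)=\El(c\dd\,x).
\end{gather*}
\end{itemize}
For a variable $x:^\mu A$ with $\mu\ne1_\sm$, rule (D3) and the three
$\Pi$-rules are required with $x'$ and $s\dd$ deleted.

\begin{definition}
A \textbf{model of dTT} consists of the structure (M1)--(M4) and (D1)--(D4). If
$\CC_\sm$ has $\omega$-limits, then \textbf{display respects them} if
\[
(\Lim X)\dd(u)=
\Lim_k\bigl(y^k:(X^k)\dd(u^1,y^1,\dots,u^{k-1},y^{k-1},u^k)\bigr),
\qquad (t\dd)^k=(t^k)\dd. \tag{D5}
\]
\end{definition}

\subsection{Displayed telescopes}

The full theory also has d\'ecalage and display for a telescope $\Phi$ over
$K\Gamma.\Upsilon$~\cite[\S2.6]{KS}. Because telescopes are lists, these are
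definable. Let $\Phi\DD$ be given by
$(\Upsilon,\Phi)\DD=(\Upsilon\DD,\Phi\DD)$. By (D3), its unprimed entries form a
copy of $\Phi$ and mention no primed variable. Moving them to the front leaves a
non-modal telescope $\Phi\dd(\phi)$ of primed entries, and interleaving is an
isomorphism
\[
\langle-,-\rangle:(\phi:\Phi,\ \phi':\Phi\dd(\phi))\cong\Phi\DD .
\]
The components of its inverse are the `evens' and `odds' of~\cite{KS}. For an
element $\delta$ of $\Phi$, let $\delta\dd$ list the displays of its non-modal
entries, and put $\delta\DD=\langle\delta,\delta\dd\rangle$. The rules for
empty telescopes and for extension by a type hold by these definitions. The
other rules are contained in the next lemma.

\begin{lemma}
These operations commute with substitution, both in $\Gamma$ and along maps of
telescopes into $\Upsilon$. They respect concatenation of telescopes,
\[
(\Phi,\Theta)\DD=(\Phi\DD,\Theta\DD),\qquad
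(\Phi,\Theta)\dd(\phi,\theta)=
\bigl(\phi':\Phi\dd(\phi),\ \Theta\dd(\langle\phi,\phi'\rangle,\theta)\bigr),
\]
and likewise of elements. Moreover,
\[
((\phi:\Phi)\to\Theta)\dd(f)=
(\phi^+:\Phi\DD)\to\Theta\dd(\phi^+,f(\ev\phi^+)).
\]
\end{lemma}

\begin{proof}
Each operation treats the entries one after another, which gives the
concatenation laws and reduces substitution to (D2) and (D3). When $\Theta$ is a
single type, the last equation and the equation $(f\,\phi)\dd=f'\,\phi^+$ follow
from (D4) by induction on the length of $\Phi$. In general, entry $r$ of the
$\Pi$-telescope has the form
$f_r:(\phi:\Phi)\to B(\phi,f_1\phi,\dots,f_{r-1}\phi)$. By the case just proved
and (D2)--(D3), its display is
\[
(\phi^+:\Phi\DD)\to
B\dd\bigl(\phi^+,\ (f_i(\ev\phi^+),\,f_i'\,\phi^+)_{i<r},\ f_r(\ev\phi^+)\bigr),
\]
which is entry $r$ of the right-hand side.
\end{proof}

\section{Semi-Simplicial and Displayed Coinductive Types}\label{sec:coind}

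The rules for displayed coinductive types~\cite[\S3.3]{KS} have premises over
$K\Gamma$ and conclusions over $\Gamma$. By (M1) we have $KK=K$, and both
$K\kappa_\Gamma$ and $\kappa_{K\Gamma}$ are identities. Hence display can be
iterated over $K\Gamma$, and display over $\Gamma$ is obtained from it by
substituting along $\kappa$. So it suffices to produce the conclusions over
$K\Gamma$, stably under the maps $K\theta$, and then substitute along the
natural map $\kappa$. We state the rules in this form and omit $K\Gamma$ from
the notation.

A \emph{signature} consists of a telescope $\Phi$, a type $A(\phi)$ depending on
$\phi:\Phi$, a telescope $B(\phi,a)$ depending also on $a:A(\phi)$, and an
element
\[
\phi:\Phi,\ a:A(\phi),\ b:B(\phi,a)\vdash\sigma(\phi,a,b):\Phi\dd(\phi).
\]
Write $\sigma^+(\phi,a,b)=\langle\phi,\sigma(\phi,a,b)\rangle:\Phi\DD$. A
\textbf{displayed coinductive type} for the signature is a type $C(\phi)$, whose
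level is the larger of those of $A$ and $B$, with destructors
\[
\head x:A(\phi),\qquad
\tail x\,b:C\dd(\sigma^+(\phi,\head x,b),\,x)
\qquad\text{for } x:C(\phi),\ b:B(\phi,\head x),
\]
and with the following \emph{corecursor}. Suppose given a telescope $\Upsilon$
of any level, a map $\zeta:\Upsilon\to\Phi$, a term $h\upsilon:A(\zeta\upsilon)$
for $\upsilon:\Upsilon$, and an element
$\tau(\upsilon,b):\Upsilon\dd(\upsilon)$ for $b:B(\zeta\upsilon,h\upsilon)$.
Write $\tau^+=\langle\upsilon,\tau(\upsilon,b)\rangle$, and suppose that
$\zeta\dd(\tau^+)=\sigma(\zeta\upsilon,h\upsilon,b)$, or equivalently
\begin{equation}\label{eq:side}
\zeta\DD(\tau^+)=\sigma^+(\zeta\upsilon,h\upsilon,b).
\end{equation}
Then there must be a term $c\upsilon:C(\zeta\upsilon)$ such that
\begin{equation}\label{eq:corec}
\head(c\upsilon)=h\upsilon,\qquad \tail(c\upsilon)\,b=c\dd(\tau^+).
\end{equation}

The type $\SST_\ell$ is the case $\Phi=()$, $A=\UU_\ell$, $B(a)=(b:\El a)$. Its
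head and tail are the destructors $\mathsf Z$ and $\mathsf S$ of the
introduction. \fin

\section{Semantics}\label{sec:semantics}

We can now state the result. A Reedy fibrant semi-simplicial type is a sequence
of types, each over the matching object of its predecessors; this is spelled out
in Section~\ref{sec:correct}. A type \emph{classifies} them if its terms in any
context correspond bijectively to such sequences over that context, naturally in
the context.

\begin{theorem}[Kolomatskaia--Shulman]\label{thm:main}
Let $\CC$ be a model of type theory with $\omega$-limits.
\begin{enumerate}
\item There is a model of dTT with $\CC_\dm=\CC$ whose simplicial mode consists
of the augmented semi-simplicial diagrams in $\CC$, with Reedy fibrant types,
together with a copy of $\CC$ as the flat contexts. This mode has
$\omega$-limits, and display respects them.
\item Any model of dTT in which $\CC_\sm$ has $\omega$-limits respected by
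display has all displayed coinductive types. The corecursor is the only term
satisfying~\eqref{eq:corec}.
\item The resulting type $\SST_\ell$ classifies Reedy fibrant semi-simplicial
types of level $\ell$ in $\CC_\sm$. In the model of part 1, $\dia\SST_\ell$
classifies those in $\CC$.
\end{enumerate}
\end{theorem}

Part 1 is proved in Sections~\ref{sec:model}--\ref{sec:dtt}, and parts 2 and 3
in Section~\ref{sec:sst}.

\subsection{The simplicial model}\label{sec:model}

\subsubsection{Subsets}

Write $n=\{0,\dots,n-1\}$. A \emph{diagram} $\Gamma$ is a contravariant functor
to $\CC$ from the category of the sets $n$, for $n\ge0$, and strictly increasing
maps. Thus $\Gamma_n$, the part of \emph{degree} $n$, is the object of simplices
with $n$ vertices, and $\Gamma_0$ is the augmentation. A map into $n$ is
determined by its image $S\subseteq n$, and we write its action as
$\gamma\mapsto\gamma|S$. We always identify $S$ with its cardinality $\#S$ by
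the increasing bijection, so functoriality says that $\gamma|n=\gamma$ and
$(\gamma|S)|T=\gamma|T$ for $T\subseteq S$.

Subsets are always listed in \emph{binary order}, that is, by the value of
$\sum_{i\in S}2^i$. Equivalently, $S$ precedes $T$ when the largest element at
which they differ lies in $T$. Put $S\zero=\{i+1:i\in S\}$ and
$S\one=S\zero\cup\{0\}$. We use three evident properties.
\begin{itemize}
\item[(B1)] The order extends inclusion and is preserved by strictly increasing
maps.
\item[(B2)] The subsets of $n+1$, in order, are all the $S\subseteq n$, followed
by all the $S\cup\{n\}$.
\item[(B3)] The subsets of $n+1$, in order, are the consecutive pairs
$S\zero,S\one$ for $S\subseteq n$.
\end{itemize}
For a list $a=(a_S)_S$ indexed by subsets, we write
\[
a|S=(a_T)_{T\subseteq S},\qquad a|\partial S=(a_T)_{T\subsetneq S}.
\]
These operations merely select sublists, so $(a|S)|T=a|T$ and
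$(a|\partial S)|\partial T=a|\partial T$ whatever the entries are. \fin

\subsubsection{Reedy types}

\begin{definition}\label{def:reedy}
A \textbf{Reedy family} $A$ over a diagram $\Gamma$ consists of a telescope
$A_n(\gamma,a)$ of $\CC$ for each $n\ge0$, in the context
$(\gamma:\Gamma_n,\ a:\partial A(\gamma))$, where
\[
\partial A(\gamma)=
\bigl(a_S:A_{\#S}(\gamma|S,\ a|\partial S)\bigr)_{S\subsetneq n}.
\]
It is a \textbf{Reedy type} of level $\ell$ if every $A_n$ is a single type of
level $\ell$. A \textbf{term} $t$ of $A$ consists of elements
\[
\gamma:\Gamma_n\vdash t_n(\gamma):A_n(\gamma,\partial t(\gamma)),
\qquad\text{where}\quad
\partial t(\gamma)=\bigl(t_{\#S}(\gamma|S)\bigr)_{S\subsetneq n}.
\]
We write $\ov A(\gamma)$ and $\ov t(\gamma)$ for these lists with the last
entry, at $S=n$, included.
\end{definition}

The types of the model are the Reedy types. General families, for which the
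`entry' $a_S$ is a block of variables, will account for modal variables.

The definition is a recursion on $n$. Once $A_0,\dots,A_{n-1}$ are given,
$\partial A(\gamma)$ is a well-formed telescope. Indeed, its entry at $S$
mentions the variables $a_T$ with $T\subsetneq S$. By (B1) these come earlier,
and in the order that $A_{\#S}$ expects. Their types are those required by
$\partial A(\gamma|S)$, because $(\gamma|S)|T=\gamma|T$ and
$(a|\partial S)|\partial T=a|\partial T$. For the same reason $a\mapsto a|S$
maps $\ov A(\gamma)$ to $\ov A(\gamma|S)$. Finally,
$\partial t(\gamma)$ is an element of $\partial A(\gamma)$, since
$\partial t(\gamma)|\partial S=\partial t(\gamma|S)$.

All definitions and equations of families and terms below are to be read in the
same way. In degree $n$ we assume them in lower degrees, so that the boundaries
on the two sides of an equation already agree.

For a map of diagrams $\sigma:\Delta\to\Gamma$, put
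\[
A[\sigma]_n(\delta,a)=A_n(\sigma\delta,a),\qquad
t[\sigma]_n(\delta)=t_n(\sigma\delta).
\]
These are well typed because $\sigma$ commutes with faces, and they are strictly
functorial. Define the extension $\Gamma.A$ by
\[
(\Gamma.A)_n=(\gamma:\Gamma_n,\ a:\ov A(\gamma)),\qquad
(\gamma,a)|S=(\gamma|S,\ a|S).
\]

Recall that the $n$th \emph{matching object} of a map of diagrams $E\to\Gamma$
represents the pairs of a $\gamma:\Gamma_n$ and a family $e^S:E_{\#S}$ over
$\gamma|S$, for $S\subsetneq n$, with $e^S|T=e^T$. The map is a \emph{Reedy
fibration} if each $E_n$ is isomorphic, over the matching object, to the
extension of that object by a type.

\begin{lemma}\label{lem:cwf}
Let $A$ be a Reedy family over $\Gamma$.
\begin{enumerate}
\item Maps $\Delta\to\Gamma.A$ correspond naturally to pairs of a map
$\sigma:\Delta\to\Gamma$ and a term of $A[\sigma]$. Hence diagrams and Reedy
types form a category with families.
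\item The $n$th matching object of $\Gamma.A\to\Gamma$ is
$(\gamma:\Gamma_n,\ \partial A(\gamma))$. Up to isomorphism, the projections of
Reedy types are exactly the Reedy fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
A map over $\sigma$ consists of lists $a(\delta):\ov A(\sigma\delta)$ with
$a(\delta)|S=a(\delta|S)$. The condition says precisely that the entry of
$a(\delta)$ at each $S$ is the last entry of $a(\delta|S)$. So $a=\ov t$ for a
unique term $t$, given by the last entries. The empty context is the constant
diagram on $()$.

In the same way, taking last entries identifies compatible families
$a^S:\ov A(\gamma|S)$, for $S\subsetneq n$, with elements of
$\partial A(\gamma)$. So Reedy types give Reedy fibrations. Conversely, given a
Reedy fibration $E\to\Gamma$, choose $A_n$ and $E_n\cong(\Gamma.A)_n$ by
induction. The choices below $n$ identify the two matching objects, and an
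isomorphism over the matching object commutes with all proper faces.
\end{proof}

We turn to the type formers. In each formula $\gamma$ enters only as an argument
of the given families and terms, so stability under substitution is inherited
from $\CC$.

\subsubsection{\texorpdfstring{$\Pi$}{Pi}-types}\label{sec:pi}

Let $A$ be a Reedy family over $\Gamma$, and $B$ a Reedy type over $\Gamma.A$.
For a list of functions $f=(f_S)_S$, write $f\cdot a=(f_S\,(a|S))_S$. Define
\begin{equation}\label{eq:pi}
(\Pi AB)_n(\gamma,f)=(a:\ov A(\gamma))\to B_n((\gamma,a),\ f\cdot a).
\end{equation}
By the same formula in degree $\#S<n$, the term $f_S\,(a|S)$ has type
$B_{\#S}((\gamma,a)|S,\ (f\cdot a)|\partial S)$. So $f\cdot a$ is an element of
$\partial B(\gamma,a)$, as~\eqref{eq:pi} requires.

Let a term $g$ of $\Pi AB$ correspond to a term $t$ of $B$ when
$g_n(\gamma)=\lambda a.\,t_n(\gamma,a)$ for all $n$. If this holds below degree
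$n$, then $\partial g(\gamma)\cdot a=\partial t(\gamma,a)$. The type of
$g_n(\gamma)$ is then the product over $a$ of the type of $t_n(\gamma,a)$, so by
$\beta$ and $\eta$ in $\CC$ each of $g_n$ and $t_n$ determines the other. This
bijection makes $\Pi AB$ a $\Pi$-type. Application to a term $s$ of $A$ is given
by $(g\,s)_n(\gamma)=g_n(\gamma)\,\ov s(\gamma)$, so that
$\ov{g\,s}=\ov g\cdot\ov s$. \fin

\subsubsection{Universes}

We call the new universe $\VV$, to tell it apart from the universe $\UU$ of
$\CC$ at the same level. Define
\begin{equation}\label{eq:univ}
\VV_n(\gamma,X)=\partial E(X)\to\UU,\qquad\text{where}\quad
\partial E(X)=\bigl(x_S:\El(X_S\,(x|\partial S))\bigr)_{S\subsetneq n}.
\end{equation}
This is well formed, since $X_S$ has type $\partial E(X|\partial S)\to\UU$ and
$x|\partial S$ is an element of $\partial E(X|\partial S)$. When $X$ also has an
entry at $S=n$, we write $\ov E(X)$ for the telescope including that entry. Put
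\[
(\El c)_n(\gamma,x)=\El(c_n(\gamma)\,x),\qquad
(\Code A)_n(\gamma)=\lambda x.\Code A_n(\gamma,x).
\]
If $A=\El c$ below degree $n$, then
$\partial A(\gamma)=\partial E(\partial c(\gamma))$. So in degree $n$ the two
formulas are well typed, and they are mutually inverse by the laws for $\Pi$ and
$\UU$ in $\CC$. Note that $\ov{\El c}(\gamma)=\ov E(\ov c(\gamma))$. \fin

\subsubsection{\texorpdfstring{$\omega$}{omega}-limits}

Let $X$ be an infinite telescope of Reedy types. For a list $u=(u_S)_S$ of terms
of limit types, write $u^k=(u_S^k)_S$ for the list of $k$th components. Define
\begin{equation}\label{eq:lim}
(\Lim X)_n(\gamma,u)=\Lim_k\Bigl(x^k:
X^k_n\bigl((\gamma,(u^1,x^1),\dots,(u^{k-1},x^{k-1})),\ u^k\bigr)\Bigr),
\end{equation}
where $(u^j,x^j)$ is the list $u^j$ completed by $x^j$ at $S=n$. By the same
formula in degree $\#S<n$, the term $u^k_S$ has type
$X^k_{\#S}((\gamma|S,u^1|S,\dots,u^{k-1}|S),\ u^k|\partial S)$. This says that
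$u^k$ is a boundary for $X^k$, as~\eqref{eq:lim} requires.

Let a term $t$ of $\Lim X$ correspond to a sequence of terms $t^k$ when
$(t^k)_n=(t_n)^k$ for all $k$ and $n$. If this holds below degree $n$, then
$\partial(t^k)=(\partial t)^k$, and in degree $n$ it is the defining bijection
of the limit in $\CC$. So diagrams have $\omega$-limits. \fin

\begin{remark}\label{rem:zero}
In degree $0$ all boundaries are empty, and the formulas above reduce to the
corresponding operations of $\CC$. So taking degree $0$ strictly preserves
context extension, $\Pi$-types, universes and $\omega$-limits.
\end{remark}

\subsubsection{Display}

Let $\Gamma\DD_n=\Gamma_{n+1}$, the face of $\Gamma\DD$ at $S\subseteq n$ being
that of $\Gamma$ at $S\cup\{n\}$. This is a functor of $\Gamma$, and
$\ev\gamma=\gamma|\{0,\dots,n-1\}$ is a natural map $\Gamma\DD\to\Gamma$.

By (B2), a list indexed by the subsets of $n+1$ is a concatenation $(a,a')$ of
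two lists indexed by the subsets of $n$, where $a'_S$ is the entry at
$S\cup\{n\}$. For $S\subseteq n$ we have
\begin{equation}\label{eq:sub}
(a,a')|S=a|S,\qquad (a,a')|(S\cup\{n\})=(a|S,\ a'|S).
\end{equation}
For a Reedy family $A$ over $\Gamma$ and a term $t$ of it, define a Reedy family
$A\dd$ over $\Gamma\DD.A[\ev]$, and a term $t\dd$ over $\Gamma\DD$, by
\begin{equation}\label{eq:disp}
A\dd_n((\gamma,a),a')=A_{n+1}(\gamma,(a,a')),\qquad
t\dd_n(\gamma)=t_{n+1}(\gamma).
\end{equation}
By~\eqref{eq:sub}, the entry of $\ov A(\gamma)$ at $S\cup\{n\}$ is
$A_{\#S+1}(\gamma|(S\cup\{n\}),\ (a|S,a'|\partial S))$, and this is the entry of
$\ov{A\dd}(\gamma,a)$ at $S$. The same comparison applies to $t$. Hence, for
$\gamma:\Gamma_{n+1}$,
\begin{equation}\label{eq:cut}
\ov A(\gamma)=\bigl(a:\ov A(\ev\gamma),\ a':\ov{A\dd}(\gamma,a)\bigr),\qquad
\ov t(\gamma)=\bigl(\ov t(\ev\gamma),\ \ov{t\dd}(\gamma)\bigr).
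\end{equation}
Without their last entries, these equations use~\eqref{eq:disp} only below
degree $n$, and they show that~\eqref{eq:disp} is well typed in degree $n$.

\begin{lemma}\label{lem:display}
The non-modal rules \textup{(D1)--(D5)} hold with arbitrary diagrams and their
maps in place of telescopes $\Upsilon$ and their maps. In \textup{(D2)},
\textup{(D3)} and the $\Pi$-rules, $A$ may be any Reedy family.
\end{lemma}

\begin{proof}
Rules (D1) and (D2) are immediate from the definitions. Rule (D3)
is~\eqref{eq:cut}, with the faces and $\ev$ given by~\eqref{eq:sub}. For the
others we compare the two sides in degree $n$.

\emph{$\Pi$-types.} By~\eqref{eq:sub} we have
$(f,f')\cdot(a,a')=(f\cdot a,\ (f'\cdot a)\cdot a')$. So~\eqref{eq:pi} in degree
$n+1$ and~\eqref{eq:cut} give
\[
(\Pi AB)\dd_n((\gamma,f),f')=
(a:\ov A(\ev\gamma))\,(a':\ov{A\dd}(\gamma,a))\to
B\dd_n\bigl((\gamma,a,a',f\cdot a),\ (f'\cdot a)\cdot a'\bigr).
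\]
Two uses of~\eqref{eq:pi} in degree $n$ give the same expression for
$(x:A)\,(x':A\dd(x))\to B\dd(x,x',f\,x)$. The rules for terms are the equations
\[
(\lambda t)\dd_n(\gamma)=\lambda a\,a'.\,t\dd_n(\gamma,a,a'),\qquad
(g\,s)\dd_n(\gamma)=g\dd_n(\gamma)\ \ov s(\ev\gamma)\ \ov{s\dd}(\gamma),
\]
which also follow from~\eqref{eq:cut}.

\emph{Universes.} The entry of $\partial E(X,X')$ at $S\cup\{n\}$ is
$\El(X'_S\,(x|S)\,(x'|\partial S))$. Therefore
$\partial E(X,X')=(x:\ov E(X),\ x':\partial E(X'\cdot x))$, and
\[
\VV\dd_n((\gamma,X),X')=(x:\ov E(X))\to\partial E(X'\cdot x)\to\UU .
\]
By~\eqref{eq:pi} and~\eqref{eq:univ}, this is $\El X\to\VV$ in degree $n$. The
same splitting gives the other two rules:
\[
(\Code A)\dd_n(\gamma)=\lambda x\,x'.\Code A\dd_n((\gamma,x),x'),\qquad
(\El c)\dd_n((\gamma,x),x')=\El(c\dd_n(\gamma)\,x\,x').
\]

\emph{Limits.} The type $(\Lim X)\dd_n((\gamma,u),v)$ is the limit whose $k$th
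entry is
\[
X^k_{n+1}\bigl((\gamma,\,(u^j,v^j,x^j)_{j<k}),\ (u^k,v^k)\bigr)
=(X^k)\dd_n\bigl((\gamma,\,(u^j,(v^j,x^j))_{j<k},\,u^k),\ v^k\bigr).
\]
The second expression is the $k$th entry of~\eqref{eq:lim} for the infinite
telescope on the right of (D5). Finally, $(t\dd)^k$ and $(t^k)\dd$ are both
$(t_{n+1})^k$ in degree $n$.
\end{proof}

\subsection{Modalities}\label{sec:modal}

\subsubsection{Flat contexts, locks and keys}

Adjoin to $\CC$ a new initial object $\bot$, receiving no map from any old
object. Give it exactly one type of each level, each with exactly one term, and
set $\bot.A=\bot$. The result is again a model with $\omega$-limits. Indeed,
every operation over $\bot$ has just one possible value, and every equation
there holds. In the new instances of the universal property of context
extension, both sides are singletons (for maps out of $\bot$) or both are empty
(for maps from an old object to $\bot$).

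Apply Section~\ref{sec:model} to this model. Let $\CC_\sm$ be the full
subcategory on the diagrams that lie in $\CC$ and the diagrams
$(\Gamma,\bot,\bot,\dots)$ with $\Gamma$ in $\CC$. It contains the empty context
and is closed under extension by Reedy families. So it is a model of type theory
with $\omega$-limits. Set $\CC_\dm=\CC$ and
\[
L_\tri\Gamma=\Gamma_0,\qquad
L_\dia\Gamma=(\Gamma,\bot,\bot,\dots),\qquad
L_\bx\Gamma=\text{the constant diagram on }\Gamma .
\]
Since $L_\tri L_\dia=L_\tri L_\bx=1$, this defines all the locks functorially.
Counting an object of $\CC$ as its own degree $0$ part, every lock preserves
degree $0$ parts of objects and maps.

A map out of $L_\dia\Gamma$, or into a constant diagram, is freely determined by
its degree $0$ part $\sigma_0$. In the second case it is
$\gamma\mapsto\sigma_0(\gamma|\varnothing)$. Also, no diagram lying in $\CC$
maps to $L_\dia\Gamma$. This proves (M2), the flat contexts being the
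$L_\dia\Gamma$.

Suppose $\mu\le\nu$ have domain $\sm$ and are not both $1_\sm$. Then
$L_\nu\Gamma$ is flat or $L_\mu\Gamma$ is constant, so there is a unique map
$L_\nu\Gamma\to L_\mu\Gamma$ that is the identity in degree $0$. We take this as
the key; the remaining keys are identities. Naturality can be checked in degree
$0$. Composites and whiskerings of keys are again identities in degree $0$,
hence are keys (the 2-cell $1_\sm\le1_\sm$ is only ever a composite of
identities). This proves (M1). \fin

\subsubsection{Modal types}

A type or term over $L_\dia\Gamma$ is just its degree $0$ part, so we put
$\dia A=A_0$. For a Reedy type $A$ over the constant diagram $L_\bx\Gamma$, put
\[
(\bx A)(\gamma)=
\Lim_{n\ge0}\bigl(a^n:A_n(\gamma,\ (a^{\#S})_{S\subsetneq n})\bigr).
\]
The list $(a^{\#S})_{S\subsetneq n}$ is a boundary, because $\gamma|S=\gamma$
and its restriction to $\partial S$ is a list of the same form. A term of
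$\bx A$ is a sequence of terms
$t_n(\gamma):A_n(\gamma,(t_{\#S}(\gamma))_{S\subsetneq n})$, which by
Definition~\ref{def:reedy} is a term of $A$. Both constructions commute with
substitution in $\Gamma$, which proves (M3). \fin

\subsubsection{Modal variables}

For a type $A$ over $L_\tri\Gamma=\Gamma_0$, define a Reedy \emph{family}
$\tri A$ over $\Gamma$ by
\[
(\tri A)_0=A,\qquad (\tri A)_n=()\quad\text{for } n>0 .
\]
Thus $\ov{\tri A}(\gamma)$ is the single variable $a:A(\gamma|\varnothing)$, and
the terms of $\tri A$ are those of $A$. For $\nu\in\{\dia,\bx\}$ put
$(\tri\nu)A=\tri(\nu A)$. Now every modality $\mu$ sends a type $A$ over
$L_\mu\Gamma$ to a type or Reedy family $\mu A$ over $\Gamma$ with the same
terms, naturally in $\Gamma$. Define
\[
(\Gamma,\ x:^\mu A)=\Gamma.\mu A,\qquad
\bigl((x:^\mu A)\to B\bigr)=\Pi(\mu A)B .
\]
Since Lemma~\ref{lem:cwf} and Section~\ref{sec:pi} apply to families, this
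proves (M4). \fin

\begin{remark}\label{rem:tri}
If $\CC$ has unit types with $\eta$ at each level, putting them in place of the
empty telescopes makes $\tri A$ a Reedy type with the same terms. Then (M3)
holds for $\tri$ too, as is anticipated in~\cite{KS}.
\end{remark}

\subsection{Semantics of dTT}\label{sec:dtt}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
It remains to obtain (D1)--(D5) from Lemma~\ref{lem:display}. Every modality
$\mu\ne1_\sm$ with codomain $\sm$ has the form $\tri\nu$, so
by~\eqref{eq:disp} the family $(\mu A)\dd$ is empty in every degree. Extension
by such a family, and products, abstraction and application over it, do nothing.
Hence the lemma, applied to $\mu A$, gives exactly the rules for modal variables.

The diagram $K\Gamma$ is constant on $\Gamma_0$. So $(K\Gamma)\DD=K\Gamma$, the
map $\ev$ on it is the identity, and $(K\theta)\DD=K\theta$ for every
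$\theta:\Delta\to\Gamma$. For a telescope $\Upsilon$ over $K\Gamma$, repeated
use of the lemma therefore gives
\[
(K\Gamma.\Upsilon)\DD=K\Gamma.\Upsilon\DD ,
\]
with $\Upsilon\DD$ the list prescribed by (D3), and the d\'ecalage of the
projection to $K\Gamma$ is again the projection. Thus the lemma yields
(D1)--(D5) over $K\Gamma$, stably under the maps $K\theta$. Substituting along
$\kappa$ yields them over $\Gamma$, and they are stable in $\Gamma$ because
$\kappa\circ\theta=K\theta\circ\kappa$.
\end{proof}

\subsection{Semantics of semi-simplicial types}\label{sec:sst}

From here on we work in any model of dTT whose simplicial mode has
$\omega$-limits respected by display.

\subsubsection{Displayed coinductive types}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Given a signature $(\Phi,A,B,\sigma)$, define an infinite telescope over
$\phi:\Phi$ by $X^1(\phi)=A(\phi)$ and
\begin{equation}\label{eq:tower}
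X^{k+1}(\phi,x^1,\dots,x^k)=(b:B(\phi,x^1))\to
(X^k)\dd\bigl(\sigma^+(\phi,x^1,b),\ (x^j,\,x^{j+1}b)_{j<k},\ x^k\bigr).
\end{equation}
By (D3), $(X^k)\dd$ expects an argument $\phi^+:\Phi\DD$, then pairs $x^j,y^j$
for $j<k$, and then $x^k$, where
\[
x^j:X^j(\ev\phi^+,x^1,\dots,x^{j-1}),\qquad
y^j:(X^j)\dd\bigl(\phi^+,(x^i,y^i)_{i<j},x^j\bigr).
\]
For $\phi^+=\sigma^+(\phi,x^1,b)$ we have $\ev\phi^+=\phi$, and the definition
of $X^{j+1}$ says that $x^{j+1}b$ has the type required of $y^j$.
So~\eqref{eq:tower} is well formed, by induction on $k$. No $X^k$ has level
above the larger of the levels of $A$ and $B$, and we take the limit at that
level:
\[
C(\phi)=\Lim_k(x^k:X^k),\qquad
\head x=x^1,\qquad
\tail x\,b=\Lim_k\,(x^{k+1}b).
\]
By (D5), a term of $C\dd(\phi^+,x)$ is a sequence of terms $y^k$ with the types
just displayed. So $\tail x\,b$ has the right type.

Now let $(\Upsilon,\zeta,h,\tau)$ satisfy~\eqref{eq:side}. For a term
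$c\upsilon:C(\zeta\upsilon)$ with components $c^k\upsilon$, the $k$th component
of $c\dd$ is $(c^k)\dd$, by (D5). Hence the equations~\eqref{eq:corec} are
equivalent to
\begin{equation}\label{eq:rec}
c^1\upsilon=h\upsilon,\qquad
c^{k+1}\upsilon=\lambda b.\,(c^k)\dd(\tau^+).
\end{equation}
This proves uniqueness. For existence we check that the
recursion~\eqref{eq:rec} is well typed. Suppose that it has produced
$c^j\upsilon:X^j(\zeta\upsilon,c^1\upsilon,\dots,c^{j-1}\upsilon)$ for $j\le k$.
By (D2) and (D3), and since $\ev\tau^+=\upsilon$,
\[
(c^k)\dd(\tau^+):(X^k)\dd\bigl(\zeta\DD(\tau^+),\
(c^j\upsilon,\,(c^j)\dd(\tau^+))_{j<k},\ c^k\upsilon\bigr).
\]
Here $\zeta\DD(\tau^+)=\sigma^+(\zeta\upsilon,c^1\upsilon,b)$
by~\eqref{eq:side}, and $(c^j)\dd(\tau^+)=(c^{j+1}\upsilon)\,b$ for $j<k$
by~\eqref{eq:rec}. Abstracting over $b$ thus gives a term of
$X^{k+1}(\zeta\upsilon,c^1\upsilon,\dots,c^k\upsilon)$, as required, and we set
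$c=\Lim_k c^k$.

Every operation used is stable under the substitutions $K\theta$. Hence so are
$C$, its destructors and its corecursor.
\end{proof}

\subsubsection{Correctness of semi-simplicial types}\label{sec:correct}

In any model of type theory, a \textbf{Reedy fibrant semi-simplicial type} of
level $\ell$ over a context $\Gamma$ is a Reedy family $A$ over the constant
diagram on $\Gamma$ in which $A_0$ is empty and every other $A_n$ is a type of
level $\ell$. By Lemma~\ref{lem:cwf} this is the usual notion: a semi-simplicial
object over $\Gamma$ presented by a type over each matching object. As there is
nothing at the empty set, lists are now indexed by \emph{nonempty} subsets.

Let $\UU=\UU_\ell$. Define an infinite telescope $(A^n:T^n)_{n\ge1}$ by
\[
T^n(A^1,\dots,A^{n-1})=
\bigl(x_S:\El(A^{\#S}\,(x|\partial S))\bigr)_{\varnothing\ne S\subsetneq n}
\to\UU .
\]
It is well formed for the same reason as~\eqref{eq:univ}, and its first three
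entries are the ones shown in the introduction.

\begin{lemma}\label{lem:class}
In any model with $\omega$-limits, $\Lim T$ classifies Reedy fibrant
semi-simplicial types of level~$\ell$.
\end{lemma}

\begin{proof}
A term of $\Lim T$ over $\Gamma$ is a sequence of terms $A^n:T^n$. Put
$A_n(x)=\El(A^n\,x)$. Given this below degree $n$, the domain of $T^n$ is the
boundary $\partial A$ in degree $n$, so $A^n\mapsto A_n$ is a bijection from
terms of $T^n$ to types of level $\ell$ over that boundary. It commutes with
substitution in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
We show that for the signature of $\SST_\ell$ the telescope~\eqref{eq:tower} is
$T$. First, $X^1=\UU=T^1$. Suppose $X^j=T^j$ for $j\le n$. Computing with (D4),
the type $(T^n)\dd((A^j,A'^{j})_{j<n},A^n)$ is the type of functions into $\UU$
from the telescope that lists the pairs
\[
x_S:\El\bigl(A^{\#S}\,(x|\partial S)\bigr),\qquad
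x'_S:\El\bigl(A'^{\#S}\ (x_R,x'_R)_{\varnothing\ne R\subsetneq S}\ x_S\bigr)
\qquad(\varnothing\ne S\subsetneq n)
\]
and then one more variable $x_S:\El(A^n\,(x|\partial S))$, for $S=n$, which
comes from the rule for $\UU\dd$. By~\eqref{eq:tower}, we obtain $X^{n+1}$ by
putting $b:\El A^1$ in front and replacing each $A'^{j}$ by $A^{j+1}\,b$. Rename
the bound variables as follows:
\[
b=y_{\{0\}},\qquad x_S=y_{S\zero},\qquad x'_S=y_{S\one}.
\]
By (B3), they are now the $y_Q$ with $\varnothing\ne Q\subsetneq n+1$, in binary
order. By (B3) again, for nonempty $S$,
\[
x|\partial S=y|\partial(S\zero),\qquad
\bigl(b,\ (x_R,x'_R)_{\varnothing\ne R\subsetneq S},\ x_S\bigr)
=y|\partial(S\one).
\]
Since $\#(S\zero)=\#S$ and $\#(S\one)=\#S+1$, every $y_Q$ has type
$\El(A^{\#Q}\,(y|\partial Q))$. That is, $X^{n+1}=T^{n+1}$.

So $\SST_\ell=\Lim T$, over $K\Gamma$ and hence over $\Gamma$, and
Lemma~\ref{lem:class} applies. In the model of part 1, $\dia\SST_\ell$ is the
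degree $0$ part of $\Lim T$. By Remark~\ref{rem:zero} this is the type $\Lim T$
formed in $\CC$, and Lemma~\ref{lem:class} applies again.
\end{proof}

\section{Conclusion and Future Work}

The combinatorics in the theorem of Kolomatskaia and Shulman is confined to two
descriptions of the binary order. Splitting by the leading digit, (B2), is what
makes display compute strictly in diagrams. Splitting by the final digit, (B3),
is what makes iterated display generate the boundaries of simplices. The
construction of displayed coinductive types uses neither, but only the rules of
dTT and of $\omega$-limits. We close with two questions raised in~\cite{KS}
that this division bears on.

\paragraph{Higher arities.}
For an $r$-ary version of dTT, the natural replacement for subsets is words in
$r+1$ letters, ordered lexicographically. We expect Section~\ref{sec:model} to
adapt, but we have not checked this, and the modalities would need separate
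attention.

\paragraph{Models without infinite limits.}
Our proof of part 2 takes the limit of just one uniformly generated telescope
for each signature, together with its iterated displays, and forms only
uniformly generated sequences of terms. It would be interesting to find models
that have these limits without having all $\omega$-limits.

\end{document}
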